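\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\vvv}{\mathord{\therefore}}
\newcommand{\ve}{\mathord{\dot{-}}}
\newcommand{\piv}{\pi_{\vvv}}
\newcommand{\pive}{\pi_{\ve}}

\title{Tur\'an density of small stars in uniformly dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

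\begin{abstract}
The $k$-star $S_k$ is the $3$-graph on $k+1$ vertices whose edges are all the triples through one fixed vertex. Schacht asked at ICM 2022 for its uniform Tur\'an density $\piv(S_k)$ when $k\ge4$. A construction of Reiher, R\"odl and Schacht gives $\piv(S_k)\ge\frac{k^2-5k+7}{(k-1)^2}$. Equality was established by Lamaison and Wu for $k\ge48$ and by Lin and Zhou for $k\ge9$, and the latter authors conjectured it for $4\le k\le8$.

We settle four of these five cases by showing that
\[
\piv(S_k)=\frac{k^2-5k+7}{(k-1)^2}\qquad\text{for all }k\ge5.
\]
In the remaining case we lower the upper bound from $4/9$ to $13/36$, so that $1/3\le\piv(S_4)\le13/36$. The proofs need no computer verification.
\end{abstract}

\maketitle

\section{Introduction}

The Tur\'an problem asks how dense a hypergraph can be if it avoids a given subhypergraph. For $3$-uniform hypergraphs, or $3$-graphs, the best known constructions typically have large sparse vertex subsets, and Erd\H os and S\'os~\cite{ES} asked what happens when such subsets are forbidden. Given $d\in[0,1]$ and $\mu>0$, a $3$-graph $H=(V,E)$ is called \emph{$(d,\mu,\vvv)$-dense} if
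\[
\bigl|\{(x,y,z)\in X\times Y\times Z: xyz\in E\}\bigr|\ge d|X||Y||Z|-\mu|V|^3
\]
for all $X,Y,Z\subseteq V$. The \emph{uniform Tur\'an density} $\piv(F)$ of a $3$-graph $F$ is the supremum of those $d$ for which arbitrarily large $F$-free $(d,\mu,\vvv)$-dense $3$-graphs exist for every $\mu>0$.

Both of the original questions of Erd\H os and S\'os have now been answered. Glebov, Kr\'al' and Volec~\cite{GKV} and Reiher, R\"odl and Schacht~\cite{RRS} showed that $\piv(K_4^{(3)-})=1/4$. Recently, Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Bucic} showed that $\piv(K_4^{(3)})=1/2$. See~\cite{Reiher} for a survey of the area.

For $k\ge3$, the \emph{$k$-star} $S_k$ has one center and $k$ leaves, and every two leaves form an edge with the center. Thus $S_3=K_4^{(3)-}$. The methods of~\cite{RRS} give
\begin{equation}\label{eq:RRS}
\frac{k^2-5k+7}{(k-1)^2}\le\piv(S_k)\le\left(\frac{k-2}{k-1}\right)^2,
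\end{equation}
and the two sides agree only for $k=3$. This prompted the following problem.

\begin{problem}[Schacht~{\cite[Problem 3.4]{Schacht}}]
Find $\piv(S_k)$ for every $k\ge4$.
\end{problem}

Lamaison and Wu~\cite{LW} proved that the lower bound in~\eqref{eq:RRS} is the answer for $k\ge48$. Lin and Zhou~\cite{LZ} reduced this threshold to $k\ge9$, which is the best previous result known to us, and conjectured the same formula for $4\le k\le8$. They also explained why their argument stops there: it needs a minimum-degree estimate that is too weak for $k=8$ and vacuous for $k\le7$. We prove their conjecture for $k=5,6,7,8$, by an argument that covers all larger $k$ as well.

\begin{theorem}\label{thm:main}
For every $k\ge5$ we have $\piv(S_k)=\frac{k^2-5k+7}{(k-1)^2}$.
\end{theorem}

We do not determine $\piv(S_4)$. Here~\eqref{eq:RRS} reads $1/3\le\piv(S_4)\le4/9$, and we close three quarters of this gap.

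\begin{theorem}\label{thm:four}
We have $\frac13\le\piv(S_4)\le\frac{13}{36}$.
\end{theorem}

Schacht~\cite[Problem 4.3]{Schacht} raised the same question for a stronger density notion from~\cite{RRS2}. A $3$-graph $H=(V,E)$ is \emph{$(d,\mu,\ve)$-dense} if, for all $X\subseteq V$ and $P\subseteq V\times V$, at least $d|X||P|-\mu|V|^3$ elements $(x,(y,z))$ of $X\times P$ satisfy $xyz\in E$. The associated density $\pive(F)$ is at most $\piv(F)$. As recorded in~\cite{LZ}, the lower bound in~\eqref{eq:RRS} is also valid for $\pive(S_k)$. Our theorems therefore have the following consequence.

\begin{corollary}
We have $\pive(S_k)=\frac{k^2-5k+7}{(k-1)^2}$ for every $k\ge5$, and $\frac13\le\pive(S_4)\le\frac{13}{36}$.
\end{corollary}

As in~\cite{LW,LZ}, we use Lamaison's theorem~\cite{Lamaison} to pass to palettes, and we bound the density of a palette in terms of degrees in the auxiliary digraph of Lamaison and Wu. The argument differs from theirs in three ways. First, in the inclusion--exclusion estimate we count the missing pairs between the two halves of the digraph with weights, which we are free to optimize. Second, we replace their Caro--Wei type inequalities by a reduction to complete $(k-1)$-partite digraphs (Lemma~\ref{lem:reduction}). It combines convex duality, Erd\H os's degree majorization argument~\cite{Erdos} and K\"onig's theorem. Third, we never need a lower bound on the degree of a color in a single position, only on the sum of its degrees over the three positions.

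Section~\ref{sec:prelim} introduces the tools and reduces both theorems to a statement about palettes. That statement is proved in Section~\ref{sec:main}, apart from two inequalities in two real variables, which are verified in Section~\ref{sec:analytic}. Section~\ref{sec:remarks} discusses the case $k=4$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge4$ is an integer, $x_+=\max\{x,0\}$, and
\[
r:=k-1,\qquad d_k:=\frac{k^2-5k+7}{(k-1)^2}=1-\frac3r+\frac3{r^2}.
\]
Our terminology for palettes follows~\cite{LZ}.

\begin{definition}
A \emph{palette} $\cP=(\cC,\cA)$ consists of a finite nonempty set $\cC$ of colors and a set $\cA\subseteq\cC^3$. Its \emph{density} is $d(\cP)=|\cA|/|\cC|^3$. It is \emph{$F$-good} if one can choose a linear order $\prec$ on $V(F)$ and a map $\varphi\colon\binom{V(F)}2\to\cC$ so that $(\varphi(uv),\varphi(uw),\varphi(vw))\in\cA$ for all edges $uvw$ of $F$ with $u\prec v\prec w$. If no such choice exists, it is \emph{$F$-bad}.
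\end{definition}

\begin{theorem}[Lamaison~{\cite[Theorem 1.1]{Lamaison}}]\label{thm:lamaison}
For every $3$-graph $F$, the density $\piv(F)$ is the supremum of $d(\cP)$ over all $F$-bad palettes $\cP$.
\end{theorem}

\subsection{The lower-bound construction}

The palette of Reiher, R\"odl and Schacht~\cite{RRS} has color set $\mathbb Z_r$, and its triples are the $(x,y,z)$ that satisfy none of the equations
\[
x=y,\qquad y=z,\qquad z=x+1.
\]
A random triple satisfies a given one of these equations with probability $1/r$ and a given two with probability $1/r^2$, and it never satisfies all three. So the density is $d_k$.

Suppose that $\prec$ and $\varphi$ show this palette to be $S_k$-good, and let $o$ be the center of $S_k$. Label a leaf $v$ by $\varphi(ov)+1$ if $v\prec o$, and by $\varphi(ov)$ otherwise. If two leaves had the same label, the edge they form with $o$ would satisfy one of the three equations. Hence the $k$ leaves have distinct labels in $\mathbb Z_{k-1}$, which is absurd. By Theorem~\ref{thm:lamaison},
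\begin{equation}\label{eq:lower}
\piv(S_k)\ge d_k.
\end{equation}

\subsection{Auxiliary digraphs and degree estimates}

Let $\cP=(\cC,\cA)$ be a palette. For distinct $i,j\in\{1,2,3\}$, a pair $(x,y)$ of colors is \emph{$(i,j)$-admissible} if some triple of $\cA$ has $x$ in position $i$ and $y$ in position $j$. The \emph{auxiliary digraph} $D_\cP$ of Lamaison and Wu is defined on two disjoint copies $\cC_1=\{x^1:x\in\cC\}$ and $\cC_2=\{x^2:x\in\cC\}$ of the color set. Its arcs are
\begin{itemize}
\item $x^1\to y^1$ for each $(2,3)$-admissible pair $(x,y)$;
\item $x^2\to y^2$ for each $(1,2)$-admissible pair $(x,y)$;
\item $x^1\to y^2$ and $y^2\to x^1$ for each $(1,3)$-admissible pair $(x,y)$.
\end{itemize}
We write $T_n$ for the transitive tournament on $n$ vertices.

\begin{lemma}[Lamaison and Wu~\cite{LW}]\label{lem:LW}
The auxiliary digraph of an $S_k$-bad palette is loopless and contains no copy of $T_k$.
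\end{lemma}

A \emph{weighting} of a finite set is a positive function $\omega$ on it with total sum $1$. The weight of a subset is the sum of the weights of its elements, and the weight of a tuple is the product of the weights of its entries.

The next lemma is Erd\H os's degree majorization argument~\cite{Erdos}, with each vertex allowed its own objective function. Related arguments for out-degrees in $T_k$-free digraphs appear in~\cite{HC,LWZZ}.

\begin{lemma}\label{lem:greedy}
Let $D$ be a loopless digraph with a weighting $\omega$ of its vertices, and put $m(x)=\max\{\omega(N^+(x)),\omega(N^-(x))\}$. For each vertex $x$, let $F_x\colon[0,1]\to\mathbb R$ be nondecreasing. Then there are vertices $x_1,\dots,x_n$ spanning a copy of $T_n$, and positive numbers $a_1,\dots,a_n$ with sum $1$, such that
\[
\sum_x\omega(x)F_x(m(x))\le\sum_{i=1}^na_iF_{x_i}(1-a_i).
\]
\end{lemma}

\begin{proof}
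Choose $N(x)\in\{N^+(x),N^-(x)\}$ of weight $m(x)$. Start with $W_1=V(D)$. As long as $W_i\ne\emptyset$, pick $x_i\in W_i$ maximizing $F_x(m(x))$ and set $W_{i+1}=W_i\cap N(x_i)$. Since $x_i\notin N(x_i)$, the process stops, say with $W_{n+1}=\emptyset$, and the nonempty sets $V_i=W_i\setminus W_{i+1}$ partition $V(D)$.

Let $a_i=\omega(V_i)$. The set $N(x_i)$ avoids $V_i$, so $m(x_i)\le1-a_i$. Therefore every $x\in V_i$ satisfies $F_x(m(x))\le F_{x_i}(m(x_i))\le F_{x_i}(1-a_i)$, which gives the inequality. Finally, each $x_i$ either sends arcs to all of $x_{i+1},\dots,x_n$ or receives arcs from all of them. By downward induction on $i$, the vertices $x_i,\dots,x_n$ span a transitive tournament.
\end{proof}

For a weighting $\omega$ of $\cC$, let $d_\omega(\cP)$ be the total weight of the triples in $\cA$. Call $\omega$ \emph{optimal} if it maximizes this quantity among all nonnegative functions on $\cC$ with sum $1$. Let $e_{i,j}(c)$ be the weight of the set of colors $y$ for which $(c,y)$ is $(i,j)$-admissible, and put
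\[
m_A(c)=\max\{e_{2,3}(c),e_{3,2}(c)\},\qquad
m_C(c)=\max\{e_{1,2}(c),e_{2,1}(c)\},\qquad
\tau(c)=e_{2,1}(c)e_{2,3}(c).
\]
Thus $m_A$ and $m_C$ are the functions $m$ of Lemma~\ref{lem:greedy} for $D_\cP[\cC_1]$ and $D_\cP[\cC_2]$. We write $\E$ for the $\omega$-average over $c\in\cC$, and we often omit the argument $c$. Finally, let
\[
g_r(x,y):=xy-\frac1r(x+y-1)_+^2.
\]
This function is nondecreasing in each variable on $[0,1]^2$, because $(x+y-1)_+\le\min\{x,y\}$ there.

\begin{lemma}\label{lem:lagrange}
If $\cP$ is $S_k$-bad and $\omega$ is an optimal weighting, then every color satisfies
\[
g_r(m_C,e_{1,3})+\tau+g_r(m_A,e_{3,1})\ge3d_\omega(\cP).
\]
\end{lemma}

\begin{proof}
Let $t_i(c)$ be the total weight of the ordered pairs that become a triple of $\cA$ when $c$ is inserted in position $i$. The partial derivative of $d_\omega(\cP)$ with respect to $\omega(c)$ is $t_1(c)+t_2(c)+t_3(c)$. As $\omega$ is positive and optimal, these derivatives are all equal. Since $\E t_i=d_\omega(\cP)$, we obtain the standard identity
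\[
t_1(c)+t_2(c)+t_3(c)=3d_\omega(\cP),
\]
which is also used in~\cite{KKLLSW}. Clearly $t_2(c)\le\tau(c)$.

Next, let $S\subseteq\cC$ be nonempty. Apply Lemma~\ref{lem:greedy} to the copy of $S$ in $\cC_1$, with the weighting $\omega/\omega(S)$ and $F_x(m)=m$. Lemma~\ref{lem:LW} gives $n\le r$, so $\sum_i a_i(1-a_i)\le1-1/r$. Hence the pairs in $S\times S$ that are not $(2,3)$-admissible have total weight at least $\omega(S)^2/r$. (This is a weighted form of a theorem of Brown and Harary~\cite{BH}.)

The pairs counted by $t_1(c)$ are $(2,3)$-admissible and lie in a product $Y\times Z$ with $\omega(Y)=e_{1,2}(c)$ and $\omega(Z)=e_{1,3}(c)$. Taking $S=Y\cap Z$, we get $t_1\le g_r(e_{1,2},e_{1,3})\le g_r(m_C,e_{1,3})$. The same reasoning in $\cC_2$ gives $t_3\le g_r(m_A,e_{3,1})$.
\end{proof}

The following palette bound is proved in Sections~\ref{sec:main} and~\ref{sec:analytic}.

\begin{theorem}\label{thm:palette}
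Let $\cP$ be an $S_k$-bad palette. If $k\ge5$, then $d(\cP)\le d_k$. If $k=4$, then $d(\cP)\le13/36$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:four}]
The lower bounds are given by~\eqref{eq:lower}, and the upper bounds by Theorems~\ref{thm:lamaison} and~\ref{thm:palette}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We begin with two lemmas that hold for every $k$. The first bounds the density of a palette by an average of local quantities. The second compares such averages with sums over only $r$ pairs of real numbers. We then apply them, with different parameters, to $k\ge5$ and to $k=4$.

Fix a palette $\cP=(\cC,\cA)$, a weighting $\omega$ of $\cC$ and a number $\lambda\in(0,1/2)$. Call $(x,z)\in\cC^2$ \emph{missing} if it is not $(1,3)$-admissible. For $f\colon\cC^2\to[0,1]$, define
\[
p(x)=\sum_z\omega(z)f(x,z),\qquad q(z)=\sum_x\omega(x)f(x,z).
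\]
Let $\cF_\lambda$ be the set of all such $f$ that vanish outside the missing pairs and satisfy $p,q\le\lambda$ everywhere. This is a polytope containing $0$. For $f\in\cF_\lambda$ we have
\begin{equation}\label{eq:cross}
e_{1,3}\le1-p,\qquad e_{3,1}\le1-q.
\end{equation}
We also set
\[
u(c)=\max\{m_A(c),\lambda\},\qquad v(c)=\max\{m_C(c),\lambda\},\qquad Q(m,p)=m^2-2mp+p.
\]

Our first lemma is a weighted variant of the inclusion--exclusion estimate in~\cite{LW,LZ}.

\begin{lemma}\label{lem:density}
Suppose that every color satisfies
\begin{equation}\label{eq:condition}
(u-\lambda)(v-\lambda)+\tau\ge\lambda^2.
\end{equation}
Then for every $f\in\cF_\lambda$ we have $2d_\omega(\cP)\le\E L$, where
\[
L:=Q(u,p)+Q(v,q)+2(v-u)(q-p)-(v-u)^2.
\]
\end{lemma}

\begin{proof}
Given $(x,y,z)\in\cC^3$, let $I\in\{0,1\}$ indicate that $(x,y)$ is $(1,2)$-admissible, and let $J\in\{0,1\}$ indicate that $(y,z)$ is $(2,3)$-admissible. Then
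\[
\mathbf 1_{\cA}(x,y,z)\le IJ\bigl(1-f(x,z)\bigr)\le IJ-f(x,z)(I+J-1).
\]
Average this over all triples. Since $\E e_{1,2}=\E e_{2,1}$ and $\E e_{2,3}=\E e_{3,2}$, we find
\begin{align*}
d_\omega(\cP)&\le\E\Bigl[e_{2,1}e_{2,3}-p\,e_{1,2}-q\,e_{3,2}+\frac{p+q}2\Bigr]\\
&=\E\Bigl[(e_{2,3}-\lambda)(e_{2,1}-\lambda)-\lambda^2+(\lambda-p)e_{1,2}+(\lambda-q)e_{3,2}+\frac{p+q}2\Bigr].
\end{align*}

We claim that $(e_{2,3}-\lambda)(e_{2,1}-\lambda)\le(u-\lambda)(v-\lambda)$. This is immediate unless both $e_{2,3}$ and $e_{2,1}$ are below $\lambda$. In that case $\lambda(e_{2,3}+e_{2,1})\ge2\tau$, so the left side is at most $\lambda^2-\tau$, and~\eqref{eq:condition} proves the claim. As $p,q\le\lambda$, we may also replace $e_{1,2}$ by $v$ and $e_{3,2}$ by $u$. This yields
\[
2d_\omega(\cP)\le\E[2uv-2pv-2qu+p+q]=\E L.\qedhere
\]
\end{proof}

Call a function $\psi\colon[0,1]\times\mathbb R\to\mathbb R$ \emph{suitable} if $\psi(m,\cdot)$ is convex and differentiable for each $m$, and $\psi(\cdot,p)$ is nondecreasing for each $p\in[0,\lambda]$. Given such a $\psi$, put
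\[
\Phi(f)=\E\bigl[\psi(m_A,p)+\psi(m_C,q)\bigr]\qquad(f\in\cF_\lambda).
\]
Let $\Gamma(a,\theta)=a\,\psi(1-a,\theta/a)$ for $0<a\le1$, and let $\Gamma(0,0)=0$. For $a,b\in[0,1]$, define
\begin{equation}\label{eq:Lambda}
\Lambda(a,b)=\min\bigl\{\Gamma(a,\theta)+\Gamma(b,\theta):0\le\theta\le\min\{ab,\lambda a,\lambda b\}\bigr\}.
\end{equation}
To interpret this, suppose that $D_\cP$ is complete multipartite. Then $\Lambda(a,b)$ is the least possible contribution to $\Phi$ of a part with weight $a$ in $\cC_1$ and weight $b$ in $\cC_2$. The next lemma shows that this special case governs the general one.

\begin{lemma}\label{lem:reduction}
Let $\cP$ be $S_k$-bad and let $\psi$ be suitable. Then there are $f\in\cF_\lambda$ and nonnegative numbers $a_1,\dots,a_r,b_1,\dots,b_r$ with $\sum_ia_i=\sum_ib_i=1$ such that
\[
\Phi(f)\le\sum_{i=1}^r\Lambda(a_i,b_i).
\]
\end{lemma}

\begin{proof}
Let $f$ minimize $\Phi$ on $\cF_\lambda$.

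\smallskip
\noindent\textbf{Step 1: duality.}
The constraints defining $\cF_\lambda$ are linear, so the Karush--Kuhn--Tucker conditions hold at $f$. Write the multipliers of the constraints $p(x)\le\lambda$ and $q(z)\le\lambda$ as $\omega(x)\eta(x)$ and $\omega(z)\eta'(z)$. They are nonnegative, and each vanishes unless its constraint is tight. Put
\[
\alpha(x)=\partial_2\psi(m_A(x),p(x))+\eta(x),\qquad
\beta(z)=\partial_2\psi(m_C(z),q(z))+\eta'(z).
\]
For a missing pair $(x,z)$, the derivative of the Lagrange function with respect to $f(x,z)$ is $\omega(x)\omega(z)(\alpha(x)+\beta(z))$. So $f(x,z)=0$ if this is positive, and $f(x,z)=1$ if it is negative. Consequently,
\[
K(x,z):=f(x,z)\bigl(\alpha(x)+\beta(z)\bigr)=
\begin{cases}
\min\{0,\alpha(x)+\beta(z)\}&\text{if $(x,z)$ is missing},\\
0&\text{otherwise}.
\end{cases}
\]
Define
\[
G_x(m)=\min_{0\le t\le\lambda}\bigl(\psi(m,t)-\alpha(x)t\bigr),\qquad
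H_z(m)=\min_{0\le t\le\lambda}\bigl(\psi(m,t)-\beta(z)t\bigr).
\]
These functions are nondecreasing in $m$. The convex function $t\mapsto\psi(m_A(x),t)-\alpha(x)t$ has derivative $-\eta(x)\le0$ at $p(x)$, and this derivative is zero unless $p(x)=\lambda$. Thus $t=p(x)$ attains the minimum defining $G_x(m_A(x))$. Likewise, $t=q(z)$ attains the minimum defining $H_z(m_C(z))$. It follows that
\begin{equation}\label{eq:dual}
\Phi(f)=\sum_x\omega(x)G_x(m_A(x))+\sum_z\omega(z)H_z(m_C(z))+\sum_{x,z}\omega(x)\omega(z)K(x,z).
\end{equation}

\smallskip
\noindent\textbf{Step 2: majorization.}
Apply Lemma~\ref{lem:greedy} to $D_\cP[\cC_1]$ with the functions $G_x(m)+\sum_z\omega(z)K(x,z)$. This gives colors $x_1,\dots,x_n$ and weights $a'_1,\dots,a'_n$. Then apply it to $D_\cP[\cC_2]$ with the functions $H_z(m)+\sum_ia'_iK(x_i,z)$. This gives colors $z_1,\dots,z_{n'}$ and weights $b'_1,\dots,b'_{n'}$. Using the two resulting inequalities in turn, we deduce from~\eqref{eq:dual} that
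\begin{equation}\label{eq:cliques}
\Phi(f)\le\sum_ia'_iG_{x_i}(1-a'_i)+\sum_jb'_jH_{z_j}(1-b'_j)+\sum_{i,j}a'_ib'_jK(x_i,z_j).
\end{equation}

\smallskip
\noindent\textbf{Step 3: matching.}
Form the bipartite graph with classes $\{x_1^1,\dots,x_n^1\}$ and $\{z_1^2,\dots,z_{n'}^2\}$, in which $x_i^1z_j^2$ is an edge when $(x_i,z_j)$ is missing. Consider an independent set of this graph. Its intersection with each class spans a transitive tournament in $D_\cP$, and all arcs between the two intersections are present. So the whole set spans a transitive tournament, and by Lemma~\ref{lem:LW} it has at most $r$ vertices. By K\"onig's theorem, the bipartite graph has a matching with at least $n+n'-r$ edges. Its vertices can therefore be partitioned into at most $r$ groups, each of which is an edge or a single vertex.

Since $K\le0$, we may discard from the last sum in~\eqref{eq:cliques} all terms that involve two different groups. Consider a group $\{x^1,z^2\}$ with weights $a$ and $b$, and let $\theta$ attain the minimum in~\eqref{eq:Lambda}. The constraints on $\theta$ give
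\[
aG_x(1-a)\le\Gamma(a,\theta)-\alpha(x)\theta,\qquad
bH_z(1-b)\le\Gamma(b,\theta)-\beta(z)\theta,
\]
as well as $abK(x,z)\le\theta(\alpha(x)+\beta(z))$. Hence this group contributes at most $\Lambda(a,b)$. A group $\{x^1\}$ of weight $a$ contributes $aG_x(1-a)\le\Gamma(a,0)=\Lambda(a,0)$, and similarly a group $\{z^2\}$ of weight $b$ contributes at most $\Lambda(0,b)$. As $\Lambda(0,0)=0$, we may add empty groups until there are exactly $r$.
\end{proof}

\subsection{The case \texorpdfstring{$k\ge5$}{k>=5}}\label{sub:five}

Here $r\ge4$. We take $\lambda=3/8$ and
\begin{equation}\label{eq:psi}
\psi(m,p)=
\begin{cases}
Q(m,p)+\frac1{12}\bigl(4p+m-1-\frac3r\bigr)^2&\text{if }m\ge\lambda,\\[3pt]
\psi(\lambda,p)-\frac12(\lambda-m)&\text{if }m<\lambda.
\end{cases}
\end{equation}
For $m\ge\lambda\ge p$, the first expression has $m$-derivative $\frac16(13m-8p-1-\frac3r)\ge\frac16(\frac{15}8-\frac74)>0$. Since $\psi$ is also a convex quadratic in $p$, it is suitable.

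\begin{lemma}\label{lem:local}
Let $k\ge5$, and let $\cP$ be an $S_k$-bad palette with an optimal weighting $\omega$ such that $d_\omega(\cP)\ge d_k$. Then $2d_\omega(\cP)\le\Phi(f)$ for every $f\in\cF_\lambda$.
\end{lemma}

\begin{proof}
We have $g_r\le g_4+\frac14-\frac1r$ on $[0,1]^2$. So Lemma~\ref{lem:lagrange} and~\eqref{eq:cross} show that every color satisfies
\begin{equation}\label{eq:K}
g_4(m_C,1-p)+\tau+g_4(m_A,1-q)\ge\frac52-\frac7r+\frac9{r^2}\ge\frac{21}{16}.
\end{equation}

We first check~\eqref{eq:condition}. Let $X=(1-u)+(1-v)$ and $Y=(1-u)(1-v)\ge0$. Since $g_4$ is monotone and $g_4(1-t,1)=\frac34-\frac t2-\frac{t^2}4$, inequality~\eqref{eq:K} gives $\tau\ge-\frac3{16}+\frac X2+\frac{X^2}4-\frac Y2$. Hence
\[
(u-\lambda)(v-\lambda)+\tau=\frac{25}{64}-\frac58X+Y+\tau\ge\frac3{16}+\frac14\Bigl(X-\frac14\Bigr)^2>\lambda^2.
\]
By Lemma~\ref{lem:density}, it now suffices to prove that every color satisfies
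\begin{equation}\label{eq:pointwise}
L\le\psi(m_A,p)+\psi(m_C,q).
\end{equation}

Put $U=\frac54(v-u)-(q-p)$, $\zeta=4p+u-1-\frac3r$ and $\zeta'=4q+v-1-\frac3r$. Then
\[
2(v-u)(q-p)-(v-u)^2=\frac1{24}(\zeta'-\zeta)^2-\frac23U^2\le\frac{\zeta^2+\zeta'^2}{12}-\frac23U^2,
\]
and therefore
\begin{equation}\label{eq:split}
L\le\psi(u,p)+\psi(v,q)-\frac23U^2.
\end{equation}
This proves~\eqref{eq:pointwise} when $m_A,m_C\ge\lambda$.

Otherwise, by the symmetry exchanging $(m_A,p)$ and $(m_C,q)$, we may assume that $m_A=\frac38-\varepsilon$ with $\varepsilon>0$. Substitute the bounds $g_4(m_C,1-p)\le g_4(m_C,1)\le\frac14+\frac12m_C$, $\tau\le m_Am_C$ and $g_4(m_A,1-q)\le m_A(1-q)$ into~\eqref{eq:K}. The result is
\[
\frac78m_C\ge\frac{11}{16}+\frac38q+\varepsilon(1+m_C-q).
\]
In particular $m_C>\lambda\ge q$, and so $v=m_C\ge\frac{11}{14}+\frac37q+\varepsilon$. Since $u=\frac38$, $p\ge0$ and $q\le\frac38$, we get
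\[
U\ge\frac{115}{224}-\frac{13}{28}q+\varepsilon\ge\frac13+\varepsilon.
\]
Thus $\frac23U^2\ge\frac89\varepsilon\ge\frac12\varepsilon=\psi(u,p)-\psi(m_A,p)$, and~\eqref{eq:pointwise} follows from~\eqref{eq:split}.
\end{proof}

For $r\ge5$ we bound $\Lambda$ by a linear function. For $r=4$ we need the nondecreasing correction term
\[
h(s):=\frac1{12}\Bigl(s-\frac12\Bigr)_+^2-\frac14\Bigl(\frac12-s\Bigr)_+^2.
\]

\begin{lemma}\label{lem:majorant}
Let $r\ge4$ and $\lambda=3/8$, and let $\psi$ be given by~\eqref{eq:psi}. Put $\rho=1/r$ and
\[
\ell_\rho(s)=6\rho^2(1-2\rho)+(1-3\rho)^2s.
\]
Then for all $a,b\in[0,1]$,
\[
\Lambda(a,b)\le
\begin{cases}
\ell_\rho(a+b)+h(a+b)&\text{if }r=4,\\
\ell_\rho(a+b)&\text{if }r\ge5.
\end{cases}
\]
\end{lemma}

We prove this in Section~\ref{sec:analytic}. Together with the preceding lemmas it gives the weighted form of our bound.

\begin{theorem}\label{thm:weighted}
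If $k\ge5$ and $\cP$ is an $S_k$-bad palette with an optimal weighting $\omega$, then $d_\omega(\cP)\le d_k$.
\end{theorem}

\begin{proof}
We may assume that $d_\omega(\cP)\ge d_k$. Lemmas~\ref{lem:reduction} and~\ref{lem:local} give $2d_\omega(\cP)\le\sum_{i=1}^r\Lambda(a_i,b_i)$, where the numbers $s_i=a_i+b_i$ add up to $2$. Moreover,
\[
\sum_{i=1}^r\ell_\rho(s_i)=6\rho(1-2\rho)+2(1-3\rho)^2=2d_k.
\]
By Lemma~\ref{lem:majorant}, it only remains to show that $\sum_ih(s_i)\le0$ when $r=4$. In that case the $s_i$ have average $1/2$, so $\sum_i(s_i-\frac12)_+$ and $\sum_i(\frac12-s_i)_+$ have a common value $\sigma$. The second sum has at most three nonzero terms. By the Cauchy--Schwarz inequality, $\sum_ih(s_i)\le\frac1{12}\sigma^2-\frac14\cdot\frac{\sigma^2}3=0$.
\end{proof}

\subsection{The case \texorpdfstring{$k=4$}{k=4}}\label{sub:four}

Here $r=3$. We take $\lambda=1/3$ and
\begin{equation}\label{eq:psi3}
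\psi(m,p)=
\begin{cases}
Q(m,p)+\bigl(p-\frac13\bigr)^2&\text{if }m\ge\lambda,\\[3pt]
\psi(\lambda,p)-\frac12(\lambda-m)&\text{if }m<\lambda.
\end{cases}
\end{equation}
The first expression equals $(m-p)^2+\frac p3+\frac19$, so $\psi$ is suitable.

\begin{lemma}\label{lem:local3}
Let $\cP$ be an $S_4$-bad palette with an optimal weighting $\omega$ such that $d_\omega(\cP)\ge13/36$. Then $2d_\omega(\cP)\le\Phi(f)$ for every $f\in\cF_\lambda$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lagrange} and~\eqref{eq:cross} now give
\begin{equation}\label{eq:K3}
g_3(m_C,1-p)+\tau+g_3(m_A,1-q)\ge\frac{13}{12}.
\end{equation}
Define $X$ and $Y$ as in the proof of Lemma~\ref{lem:local}. Since $g_3(1-t,1)=\frac23-\frac t3-\frac{t^2}3$, we have $\tau\ge-\frac14+\frac X3+\frac{X^2}3-\frac23Y$. Hence
\[
(u-\lambda)(v-\lambda)+\tau=\frac49-\frac23X+Y+\tau\ge\frac19+\frac13\Bigl(X-\frac12\Bigr)^2\ge\lambda^2.
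\]
So Lemma~\ref{lem:density} applies, and again it suffices to prove~\eqref{eq:pointwise}.

Put $U=(v-u)-(q-p)$. Then $2(v-u)(q-p)-(v-u)^2=(q-p)^2-U^2$. As $p,q\le\frac13$, we also have $(q-p)^2\le(p-\frac13)^2+(q-\frac13)^2$. Therefore
\[
L\le\psi(u,p)+\psi(v,q)-U^2,
\]
which settles the case $m_A,m_C\ge\lambda$.

By symmetry, it remains to consider $m_A=\frac13-\varepsilon$ with $\varepsilon>0$. Using $g_3(m_C,1)\le\frac13+\frac13m_C$, $\tau\le m_Am_C$ and $g_3(m_A,1-q)\le m_A(1-q)$ in~\eqref{eq:K3}, we obtain
\[
\frac23m_C\ge\frac5{12}+\frac q3+\varepsilon(1+m_C-q).
\]
Thus $m_C>\lambda\ge q$ and $v=m_C\ge\frac58+\frac q2+\varepsilon$. It follows that $U\ge\frac18+\varepsilon$, whence $U^2\ge\frac12\varepsilon=\psi(u,p)-\psi(m_A,p)$, as needed.
\end{proof}

\begin{lemma}\label{lem:majorant3}
Let $\lambda=1/3$, and let $\psi$ be given by~\eqref{eq:psi3}. Then $\Lambda(a,b)\le\frac5{27}+\frac{a+b}{12}$ for all $a,b\in[0,1]$.
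\end{lemma}

This estimate is also proved in Section~\ref{sec:analytic}.

\begin{theorem}\label{thm:weighted3}
If $\cP$ is an $S_4$-bad palette with an optimal weighting $\omega$, then $d_\omega(\cP)\le13/36$.
\end{theorem}

\begin{proof}
We may assume that $d_\omega(\cP)\ge13/36$. By Lemmas~\ref{lem:reduction}, \ref{lem:local3} and~\ref{lem:majorant3},
\[
2d_\omega(\cP)\le\sum_{i=1}^3\Lambda(a_i,b_i)\le3\cdot\frac5{27}+\frac2{12}=\frac{13}{18}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:palette}]
Among all nonnegative functions on $\cC$ with sum $1$, let $\omega$ maximize the total weight of $\cA$. Delete the colors of weight zero and all triples that use them. The resulting palette $\cP'$ is still $S_k$-bad, and $\omega$ is an optimal weighting of it. Comparison with the uniform weighting of $\cC$ gives $d(\cP)\le d_\omega(\cP')$. Now apply Theorem~\ref{thm:weighted} or Theorem~\ref{thm:weighted3} to $\cP'$.
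\end{proof}

\section{Proofs of the two analytic majorants}\label{sec:analytic}

We first show that in both Lemma~\ref{lem:majorant} and Lemma~\ref{lem:majorant3} we may assume
\begin{equation}\label{eq:range}
0\le b\le a\le1-\lambda.
\end{equation}
Write $\psi(\lambda,p)=c_0+c_1p+c_2p^2$, where $c_2>0$. For $a\ge1-\lambda$,
\[
\Gamma(a,\theta)=c_0a+c_1\theta+\frac{c_2\theta^2}a-\frac a2(a-1+\lambda),
\qquad\text{so}\qquad
\frac{\partial\Gamma}{\partial a}\le c_0-\frac{1-\lambda}2.
\]
The last quantity is negative: for~\eqref{eq:psi} we have $c_0\le\frac9{64}+\frac1{12}(\frac{11}8)^2=\frac{229}{768}<\frac5{16}$, and for~\eqref{eq:psi3} we have $c_0=\frac29<\frac13$. Also, the range of $\theta$ in~\eqref{eq:Lambda} does not shrink as $a$ grows. Hence $\Lambda(a,b)\le\Lambda(1-\lambda,b)$ for $a\ge1-\lambda$. Since $\Lambda$ is symmetric and the claimed upper bounds are nondecreasing functions of $a+b$, it is enough to treat~\eqref{eq:range}.

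In what follows $s=a+b$, and we bound $\Lambda(a,b)$ by taking $\theta=b\min\{a,\lambda\}$ in~\eqref{eq:Lambda}.

\begin{proof}[Proof of Lemma~\ref{lem:majorant}]
We divide the range~\eqref{eq:range} into two regions. Note that $\rho\le1/4$.

\smallskip
\noindent\textbf{Region I: $a\le\frac38$.}
Here $\theta=ab$ and $s\le\frac34$. Expanding, we get
\[
\Lambda(a,b)\le a\psi(1-a,b)+b\psi(1-b,a)=s(1-s)^2+\frac s{12}(s+3\rho)^2+ab\Bigl(2-5\rho-\frac7{12}s\Bigr).
\]
The coefficient of $ab$ is positive, so we may replace $ab$ by $s^2/4$. This gives
\[
\ell_\rho(s)-\Lambda(a,b)\ge(s-2\rho)^2\Bigl(\frac32-3\rho-\frac{15}{16}s\Bigr).
\]
The last factor is positive for $s\le\frac34$, and it is at least $\frac9{32}>\frac14$ for $s\le\frac12$. Both cases of the lemma follow in this region.

\smallskip
\noindent\textbf{Region II: $\frac38\le a\le\frac58$.}
Here $\theta=\frac38b$. Let
\[
\Delta_\rho:=\ell_\rho(s)-a\,\psi\Bigl(1-a,\frac{3b}{8a}\Bigr)-b\,\psi\Bigl(1-b,\frac38\Bigr),
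\]
which we regard as a polynomial in $\rho$. We must show that $\Delta_{1/4}+h(s)\ge0$, and that $\Delta_\rho\ge0$ for $0<\rho\le\frac15$.

\smallskip
\emph{Case 1: $\rho=\frac14$.}
Set $A=4a\in[\frac32,\frac52]$ and $B=4b\in[0,A]$. In this case
\[
\psi(1-t,p)=\frac{67}{64}-\frac{15}8t+\frac{13}{12}t^2-\frac32p+\frac43tp+\frac43p^2\qquad\Bigl(0\le t\le\frac58\Bigr)
\]
and $\ell_{1/4}(s)=\frac{3+s}{16}$. Substitution gives
\begin{align*}
R&:=768\Delta_{1/4}+4(A+B-2)^2\\
&\phantom{:}=160-205A+94A^2-13A^3-(25+16A)B+\Bigl(70-\frac{36}A\Bigr)B^2-13B^3.
\end{align*}
The inequality $\Delta_{1/4}+h(s)\ge0$ is equivalent to
\begin{equation}\label{eq:goal}
R\ge16(2-A-B)_+^2.
\end{equation}
With $y=B-\frac34$ we have $R=R_0+R_1y+R_2y^2$, where
\begin{gather*}
R_0=\frac{11209}{64}-217A+94A^2-13A^3-\frac{81}{4A},\\
R_1=\frac{929}{16}-16A-\frac{54}A,\qquad R_2=\frac{163}4-\frac{36}A-13y.
\end{gather*}
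To estimate $R_0$, write $x=A-\frac74\in[-\frac14,\frac34]$. Then
\[
R_0=\frac{453}{224}-\frac{647}{784}x+\Bigl(\frac{103}4-13x-\frac{324}{49A}\Bigr)x^2\ge2-|x|+11x^2>1.
\]
The convex function $16A+54/A$ is at least $2\sqrt{864}>\frac{929}{16}$, and its values at the ends of $[\frac32,\frac52]$ are $60$ and $\frac{308}5$. Hence $-\frac{18}5\le R_1<0$.

If $y\le0$, then $R_1y\ge0$ and $R_2\ge\frac{163}4-24>16$, so $R\ge16y^2$. Since $2-A-B\le\frac12-B\le|y|$, this proves~\eqref{eq:goal}.

If $y>0$, then $A+B>2$, and we only need $R\ge0$. From $y\le A-\frac34$ we get $R_2\ge\frac{101}2-\frac{36}A-13A$. This lower bound is concave in $A$, with endpoint values $7$ and $\frac{18}5$. Therefore
\[
R\ge1-\frac{18}5y+\frac{18}5y^2\ge\frac1{10}.
\]

\smallskip
\emph{Case 2: $\rho\le\frac15$.}
Differentiating with respect to $\rho$ gives
\[
M(\rho):=-\frac{\partial\Delta_\rho}{\partial\rho}=6(1-3\rho)(s-2\rho)+\frac32\rho s-\frac32b+\frac{a^2+b^2}2.
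\]
Since $s\ge a\ge\frac38$, we have $M'(\rho)=72\rho-12-\frac{33}2s<0$ on $[0,\frac14]$, and
\[
M\Bigl(\frac14\Bigr)=\frac32a+\frac38s+\frac{a^2+b^2}2-\frac34\ge\frac3{128}.
\]
So $M>0$ on $[0,\frac14]$, and $\Delta_\rho\ge\Delta_{1/5}\ge\Delta_{1/4}$. If $s\le\frac12$, then $\Delta_{1/4}\ge-h(s)\ge0$ by Case~1, and we are done.

Suppose that $s>\frac12$. Integrating $M$ over $[\frac15,\frac14]$ and using $b\le a$ and $a\ge\frac38$, we find
\[
20(\Delta_{1/5}-\Delta_{1/4})-\frac54\Bigl(s-\frac12\Bigr)
=\frac{83a-37b}{80}+\frac{a^2+b^2}2-\frac{49}{200}
\ge\frac{23}{40}a+\frac{a^2}2-\frac{49}{200}>0.
\]
As $s\le\frac54$, we have $h(s)\le\frac1{16}(s-\frac12)$. Hence $\Delta_{1/5}\ge\Delta_{1/4}+h(s)\ge0$, again by Case~1.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:majorant3}]
First let $a\le\frac13$, so that $\theta=ab$ and $s\le\frac23$. Then $\Lambda(a,b)\le s(1-s)^2+\frac23ab+\frac s9$. Since $ab\le s^2/4$,
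\begin{align*}
\Lambda(a,b)-\frac s{12}\le s^3-\frac{11}6s^2+\frac{37}{36}s
&=\Bigl(s-\frac37\Bigr)^2\Bigl(s-\frac{41}{42}\Bigr)+\frac{13}{1764}s+\frac{123}{686}\\
&\le\frac{13}{2646}+\frac{123}{686}<\frac5{27}.
\end{align*}

Now let $\frac13\le a\le\frac23$, so that $\theta=b/3$. Using $\frac1{9a}\le\frac13$, we obtain
\begin{align*}
\Lambda(a,b)&\le a(1-a)^2+b(1-b)^2-\frac23b(1-s)+\frac{(a-b)^2}{9a}\\
&\le\Bigl(a^3-\frac53a^2+a\Bigr)+\Bigl(b^3-b^2+\frac b3\Bigr)\\
&=\Bigl(a-\frac12\Bigr)^2\Bigl(a-\frac23\Bigr)+\Bigl(b-\frac16\Bigr)^2\Bigl(b-\frac23\Bigr)+\frac5{27}+\frac s{12}.
\end{align*}
The first two terms in the last line are nonpositive, because $b\le a\le\frac23$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

By Theorem~\ref{thm:main} and the value $\piv(S_3)=1/4$ from~\cite{GKV,RRS}, the construction of Reiher, R\"odl and Schacht is optimal for every $k\ge3$ with the possible exception of $k=4$. One case of the conjecture of Lin and Zhou remains open.

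\begin{conjecture}[Lin and Zhou~\cite{LZ}]
We have $\piv(S_4)=1/3$.
\end{conjecture}

We have not optimized the constant $13/36$, but a sharper version of Lemma~\ref{lem:majorant3} cannot by itself bring it down to $1/3$. To see this, keep $\lambda$ and $\psi$ as in Section~\ref{sub:four}, and for small $\varepsilon>0$ take
\[
(a_1,a_2,a_3)=\Bigl(\frac13+\varepsilon,\frac13,\frac13-\varepsilon\Bigr),\qquad
(b_1,b_2,b_3)=\Bigl(\frac13-\varepsilon,\frac13,\frac13+\varepsilon\Bigr).
\]
Each minimum in~\eqref{eq:Lambda} is then attained at the largest allowed $\theta$, and
\[
\frac12\sum_{i=1}^3\Lambda(a_i,b_i)=\frac13+\frac29\varepsilon+O(\varepsilon^2).
\]

Our argument discards two kinds of information that may be needed for $k=4$. The inequality $IJ\ge I+J-1$ in Lemma~\ref{lem:density} is wasteful on triples in which no pair is admissible. In addition, the function $\Phi$ does not record which vertex of $\cC_1$ and which vertex of $\cC_2$ come from the same color.

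\end{document}
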